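\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }
  {\ \rule{5pt}{5pt}\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf On the Kobayashi--Eisenman volume,\\[1mm]
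automorphisms of infinite order\\[2mm] and Oka manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\hspace{0.08\linewidth}
\begin{minipage}[t]{0.82\linewidth}
{\bf Abstract}\\
Suppose that an automorphism of infinite order of a complex projective
manifold is covered by a fiberwise affine map of an abelian scheme.
We prove that the Kobayashi--Eisenman volume of the manifold then
vanishes almost everywhere. We deduce that a measure hyperbolic
projective manifold has finitely many automorphisms if the fibers of
its Iitaka fibration are birational to abelian varieties or to their
terminal quotients. This class contains the recent counterexamples to
Kobayashi's volume conjecture. We also prove that a projective manifold
is Oka if a group of automorphisms coming from an abelian variety has a
Zariski dense orbit on it.
\end{minipage}}

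\tableofcontents

\section{Introduction}

A projective manifold of general type is measure hyperbolic (see
\cite{Ko}), and Kobayashi conjectured the converse. The conjecture
would have implied that measure hyperbolic projective manifolds have
finite automorphism groups. Wu and Zhou \cite{WZ} have now disproved
it: they found blow-ups of abelian varieties which are measure
hyperbolic, although their Kobayashi pseudometric vanishes identically.
Finiteness of the automorphism group has thus become a question in its
own right.

For the pseudometric the picture is better understood. Bogomolov,
Kamenova, Lu and Verbitsky \cite{BKLV} showed that an automorphism of
infinite order makes the Kobayashi pseudometric of a projective manifold
degenerate at every point. Compact hyperbolic manifolds are now known to
have ample canonical bundle \cite{OAI1,QT}. By the examples of
\cite{WZ}, degeneracy of the pseudometric does not force the volume to
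vanish. These examples also have infinitely many birational self-maps.
So any proof that automorphisms destroy measure hyperbolicity has to use
their regularity.

Let $M$ be a complex projective manifold. We call $f\in\Aut(M)$
{\bf fiberwise Kummer} if there are an abelian scheme $\Aa\to S$, an
automorphism $\phi$ of the $S$-scheme $\Aa$ and a dominant generically
finite rational map $\pi\colon\Aa\dashrightarrow M$ such that
$\pi\circ\phi=f^m\circ\pi$ for some $m\geq1$. Here $S$ is a smooth
irreducible quasi-projective variety, possibly a point. The map $\phi$
need not preserve the zero section, and $\Aa$ need not be isotrivial.
In Section~\ref{S_vol} we prove the following.

\begin{theorem}\label{T_vol}
Let $M$ be a projective manifold with a fiberwise Kummer automorphism of
infinite order. Then the Kobayashi--Eisenman volume $\Psi_M$ vanishes on
an open subset of $M$ of full Lebesgue measure.
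\end{theorem}

We say that $M$ has {\bf Iitaka fibers of torus type} if
$\kappa(M)\geq0$ and the geometric generic fiber of its Iitaka fibration
is birational to a quotient $A/G$ with terminal singularities, where $A$
is an abelian variety and $G$ is a finite group acting freely in
codimension one. Every manifold of maximal Albanese dimension has this
property. In Section~\ref{S_fin} we show that all automorphisms of such
a manifold are fiberwise Kummer, and obtain the next theorem.

\begin{theorem}\label{T_fin}
Let $M$ be a projective manifold with Iitaka fibers of torus type. If
$\Aut(M)$ is infinite, then $\Psi_M=0$ almost everywhere. In particular,
if $M$ is measure hyperbolic, then $\Aut(M)$ is finite.
\end{theorem}

Finally, in Section~\ref{S_oka} we turn to groups with a dense orbit.
A group $\Gamma\subset\Aut(M)$ is {\bf Kummer} if there is a dominant
generically finite rational map $A\dashrightarrow M$ from an abelian
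variety such that each element of $\Gamma$ lifts to an automorphism of
the variety $A$.

\begin{theorem}\label{T_oka}
Let $M$ be a projective manifold. If a Kummer group of automorphisms has
a Zariski dense orbit in $M$, then $M$ is an Oka manifold. In
particular, a projective manifold of maximal Albanese dimension is Oka
as soon as $\Aut(M)$ has a Zariski dense orbit.
\end{theorem}

Blow-ups of abelian varieties need not be Oka \cite{WZ}.
Theorem~\ref{T_oka} says that this failure cannot be equivariant for a
group with a dense orbit.

These results are a partial answer only. We do not prove that every
measure hyperbolic projective manifold has a finite automorphism group.
Iitaka fibers of Calabi--Yau or hyperk\"ahler type are covered only when
the automorphism is fiberwise Kummer. We also leave open the birational
form of Kobayashi's conjecture for non-K\"ahler manifolds, which is
recalled in \cite{BKLV}.

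Several ingredients are borrowed. The description of invariant
subvarieties by means of Ueno's theorem is standard in work on the
Manin--Mumford conjecture, see \cite{PR}. Invariant regions of the form
$\{|xy|<\epsilon\}$ near a saddle point go back to Moser \cite{Mo}.
Real subtori containing complex lines were used to dominate complements
in tori by Buzzard--Lu \cite{BL} and Wu--Zhou \cite{WZ}. Elliptic
subgroups were used to produce Oka blow-ups in \cite{ADGWX2}. The last
step of Theorem~\ref{T_oka} is the criterion of \cite{ADGWX1}, which
builds on \cite{OAI2}.

\section{Preliminaries}

\begin{definition}
Let $M$ be a complex manifold of dimension $n$, and let
$0\neq\xi\in\Lambda^nT_xM$. The {\em Kobayashi--Eisenman volume} is
\[
\Psi_M(\xi)=\inf\bigl\{\,|c|^{-2}\ \big|\
dF_0(\partial_1\wedge\dots\wedge\partial_n)=c\,\xi,\ c\neq0\,\bigr\},
\]
where $F$ runs over holomorphic maps from the unit ball $\mathbb B^n$ to
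$M$ with $F(0)=x$. The manifold is {\em measure hyperbolic} if $\Psi_M$
has positive integral over each nonempty open set.
\end{definition}

\begin{definition}
A {\em tube} in $M$ at a point $x$ is a holomorphic map
$h\colon V\times\C\to M$, where $V$ is a neighbourhood of $x$, such that
$h(y,0)=y$ for all $y\in V$ and $\partial_th(x,0)\neq0$. The vector
$\partial_th(x,0)$ is the {\em direction} of the tube.
\end{definition}

The points at which a tube exists form an open set.

\begin{lemma}\label{L_tube}
If there is a tube in $M$ at $x$, then $\Psi_M$ vanishes at $x$. If
$\pi\colon U\to M$ is a holomorphic map which is locally biholomorphic
at $y$, then a tube in $U$ at $y$ with direction $v$ gives a tube in $M$
at $\pi(y)$ with direction $d\pi(v)$.
\end{lemma}

\begin{pf}
Take an embedding $\iota\colon\mathbb B^{n-1}\to V$ with $\iota(0)=x$
which is transversal to the direction of $h$. The Jacobian at the origin
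of $(z',z_n)\mapsto h(\iota(z'),Rz_n)$ is a fixed nonzero multiple of
$R$. Now let $R\to\infty$. For the second claim, use
$(z,t)\mapsto\pi(h(\sigma(z),t))$, where $\sigma$ is a local inverse of
$\pi$.
\end{pf}

\begin{remark}\label{R_unirul}
A uniruled manifold is the image of a dominant generically finite
morphism from some $Y\times\mathbb P^1$. Translations of
$\C\subset\mathbb P^1$ give tubes at all points of a Zariski open set.
Hence uniruled manifolds are never measure hyperbolic.
\end{remark}

A complex manifold $M$ is {\em Oka} if every holomorphic map to $M$ from
a neighbourhood of a compact convex set $K\subset\C^N$ is a uniform
limit on $K$ of entire maps $\C^N\to M$. We need the following case of
the local characterization of Oka manifolds.

\begin{theorem}[An--Du--Guo--Wang--Xie, \cite{ADGWX1}]\label{T_lap}
Let $M$ be a complex manifold of dimension $n$, and let $E\subset M$ be
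a set, not necessarily closed, of zero $(2n-1)$-dimensional Hausdorff
measure. Assume that for each $x\notin E$ the directions of the tubes at
$x$ span $T_xM$. Then $M$ is Oka.
\end{theorem}

The next three theorems are classical. They hold over every
algebraically closed field of characteristic zero.

\begin{theorem}[Ueno, {\cite[\S\S10,\,14]{Ue}}]\label{T_ueno}
Let $Z$ be an irreducible closed subvariety of an abelian variety $A$,
and let $C$ be the identity component of $\{a\in A\mid Z+a=Z\}$. Then
$Z/C$ is a point or a variety of general type. In particular,
$\Bir(Z/C)$ is finite.
\end{theorem}

\begin{theorem}[Nakamura--Ueno, Deligne, {\cite[Theorem 14.10]{Ue}}]
\label{T_pluri}
For a projective manifold $M$ and any $m\geq1$, the group $\Bir(M)$ acts
on $H^0(M,mK_M)$ through a finite group.
\end{theorem}

\begin{theorem}[Kawamata, \cite{Ka}]\label{T_kaw}
A projective manifold of Kodaira dimension zero and maximal Albanese
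dimension is birational to an abelian variety.
\end{theorem}

Regularity of the automorphisms enters the proofs through the following
observation.

\begin{lemma}\label{L_etale}
Let $\pi\colon X\dashrightarrow M$ be a dominant generically finite
rational map of smooth irreducible varieties. Let $U\subset X$ be the
Zariski open set where $\pi$ is regular and \'etale. If
$\phi\in\Aut(X)$ and $f\in\Aut(M)$ satisfy $\pi\circ\phi=f\circ\pi$,
then $\phi(U)=U$.
\end{lemma}

\begin{pf}
The locus where $f\circ\pi$ is regular and \'etale is $U$. For
$\pi\circ\phi$ this locus is $\phi^{-1}(U)$.
\end{pf}

\section{Invariant subvarieties of abelian varieties}

In this section $A$ is an abelian variety over an algebraically closed
field of characteristic zero. Each automorphism of the variety $A$ has
the form $x\mapsto Lx+a$, where the {\em linear part} $L$ is a group
automorphism. We call $L$ {\em semisimple} if it is annihilated by a
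polynomial in $\Z[t]$ without multiple roots.

\begin{lemma}\label{L_inv}
Let $\Gamma$ be a group of automorphisms of $A$ which preserves an
irreducible closed subvariety $Z\neq A$. Then there are a subgroup
$\Gamma'\subset\Gamma$ of finite index and an abelian subvariety
$D\neq A$, preserved by the linear parts of $\Gamma'$, such that one of
the following holds:
\begin{enumerate}
\item[(i)] $Z+D=Z$, and $\Gamma'$ acts trivially on $A/D$;
\item[(ii)] $Z$ lies in one coset of $D$, and $\Gamma'$ fixes the
corresponding point of $A/D$.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $C$ be as in Theorem~\ref{T_ueno}. It is preserved by the linear
parts of $\Gamma$, and $C\neq A$. Thus $\Gamma$ acts on $A/C$, and a
subgroup $\Gamma'$ of finite index fixes $Z/C$ pointwise. The fixed
locus $W$ of $\Gamma'$ in $A/C$ is a coset of the closed subgroup of
points fixed by all its linear parts. If $W=A/C$, then (i) holds with
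$D=C$. Otherwise $Z/C$ lies in a component of $W$. This component is a
coset of a proper abelian subvariety $D/C$, and (ii) holds.
\end{pf}

\begin{proposition}\label{P_dich}
Let $\phi$ be an automorphism of $A$ of infinite order, and let
$Z\neq A$ be a closed subset with $\phi(Z)=Z$. Then at least one of the
following holds:
\begin{enumerate}
\item[(a)] there is a nonzero abelian subvariety $B$ with $Z+B\neq A$;
\item[(b)] some iterate of $\phi$ has a fixed point and a semisimple
linear part.
\end{enumerate}
\end{proposition}

\begin{pf}
If $Z$ is empty, take $B=A$. Otherwise, replace $\phi$ by an iterate so
that it preserves each component $Z_j$ of $Z$, and so that
Lemma~\ref{L_inv} holds for each $Z_j$ with
$\Gamma'=\langle\phi\rangle$ and some $D_j$. Write $\phi(x)=Lx+a$. To
get (a), it is enough to find one $B\neq0$ with $Z_j+B\neq A$ for all
$j$.

Suppose that $L$ is not semisimple. Let $p\in\Z[t]$ be the product of
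the distinct irreducible factors of its minimal polynomial. The
endomorphism $p(L)$ is nonzero and nilpotent. Put $B=p(L)A$. If $Z_j$
satisfies (i), then $p(L)$ acts on $A/D_j$ as the integer $p(1)$, which
must be zero by nilpotence. Hence $B\subset D_j$ and $Z_j+B=Z_j$. If
$Z_j$ satisfies (ii), then $p(L)$ is not surjective on $A/D_j$, so
$B+D_j\neq A$. The set $Z_j+B$ lies in a coset of $B+D_j$. This proves
(a).

Suppose now that $L$ is semisimple. Then
$A=\ker(L-1)+\operatorname{im}(L-1)$. After a change of origin we may
assume that $La=a$, so that $\phi^k(x)=L^kx+ka$. If $a$ is torsion, we
get (b). If not, let $B\neq0$ be the identity component of the Zariski
closure of $\Z a$. In both cases (i) and (ii), $\phi$ has a fixed point
in $A/D_j$. Therefore the class of $a$ in $A/D_j$ lies in both the
kernel and the image of $L-1$. Their intersection is finite, since $L$
is semisimple. Hence $B\subset D_j$, and $Z_j+B$ either equals $Z_j$ or
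lies in a coset of $D_j$. Again (a) holds.
\end{pf}

\section{Vanishing of the Kobayashi--Eisenman volume}\label{S_vol}

In case (a) of Proposition~\ref{P_dich}, a general coset of $B$ misses
$Z$, and this gives tubes at once. In case (b) there may be no such
coset, for instance when $A$ is simple. We then use the orbit of a small
polydisc around a periodic point.

\begin{lemma}\label{L_saddle}
Let $\Lambda$ be the diagonal matrix with entries
$\lambda_1,\dots,\lambda_g\in\C^*$, and put $\alpha_j=\log|\lambda_j|$.
Let $P_\epsilon\subset\C^g$ be the polydisc of radius $\epsilon$ around
the origin, and put $\delta=\epsilon\exp(-\max_j|\alpha_j|)$. Then
\[
e^{t\alpha}w:=(e^{t\alpha_1}w_1,\dots,e^{t\alpha_g}w_g)
\in\bigcup_{k\in\Z}\Lambda^kP_\epsilon
\qquad\text{for all }w\in P_\delta,\ t\in\C.
\]
\end{lemma}

\begin{pf}
Write $\operatorname{Re}t=k+r$ with $k\in\Z$ and $0\leq r<1$. Since the
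$\alpha_j$ are real, the $j$-th coordinate of
$\Lambda^{-k}e^{t\alpha}w$ has modulus $e^{r\alpha_j}|w_j|<\epsilon$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T_vol}]
Take $\Aa\to S$, $\phi$ and $\pi$ as in the definition. Since $f$ has
infinite order, so does $\phi$. Let $U\subset\Aa$ be the invariant open
set of Lemma~\ref{L_etale}, and put $Z=\Aa\setminus U$. Denote by
$O\subset U$ the set of points at which there is a tube in $U$. It is
open and $\phi$-invariant.

It suffices to show that $O$ has full measure in $\Aa$. Indeed, $\pi(U)$
is Zariski open in $M$, so $\pi(O)$ is then an open set of full measure,
and $\Psi_M$ vanishes on it by Lemma~\ref{L_tube}. For the same reason,
we are free to replace $\phi$ by an iterate, and $S$ by a connected
\'etale cover of a Zariski open subset. In this way finitely many points
and abelian subvarieties of the geometric generic fiber extend to
sections and abelian subschemes. We apply Proposition~\ref{P_dich} to
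this fiber.

\smallskip
{\em Case (a).} There is a nonzero abelian subscheme $\Bb\subset\Aa$
such that the closed set $Z+\Bb$ is not all of $\Aa$. Let
$x\notin Z+\Bb$. Choose a nowhere vanishing holomorphic section $v$ of
$\Lie(\Bb/S)$ near the image of $x$ in $S$. For $y$ close to $x$, lying
over $s\in S$, put $h(y,t)=y+\exp(tv(s))$. This is a tube in $U$. So $O$
contains a nonempty Zariski open set.

\smallskip
{\em Case (b).} We take the fixed section as the zero section. Then
$\phi=L$ is a semisimple group automorphism of infinite order. Passing
to an iterate, we may assume that no eigenvalue of $L$ is a root of
unity other than $1$. Let $\Aa_1$ be the identity component of
$\ker(L-1)$, and let $\Aa_2=\operatorname{im}(L-1)$. We may assume that
these are abelian subschemes. We have $\Aa=\Aa_1+\Aa_2$ and
$\Aa_2\neq0$.

On a fiber $\Aa_{2,s}$, the automorphism $L$ has no root of unity among
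its eigenvalues. This has two consequences. First, $L$ is ergodic on
$\Aa_{2,s}$ for the Haar measure \cite[Corollary 1.10.1]{Wa}. Second, by
Kronecker's theorem, $L$ has an eigenvalue of modulus different from $1$
on $H_1(\Aa_{2,s},\C)$, and hence on $\Lie(\Aa_{2,s})$.

Fix $s_0\in S$ and a coset $T$ of $\Aa_{2,s_0}$ in $\Aa_{s_0}$ which is
not contained in $Z$. Write $T=x_0+\Aa_{2,s_0}$ with
$x_0\in\Aa_{1,s_0}$. Then $L$ preserves $T$ and is ergodic on it. We
claim that $O\cap T\neq\emptyset$.

Torsion points are dense, so there is a torsion point
$\tau\in\Aa_{2,s_0}$ with $x_0+\tau\in U$. Over a small ball $S'$ around
$s_0$, extend $x_0$ to a holomorphic section of $\Aa_1$ and $\tau$ to a
torsion section. Their sum $\sigma$ is fixed by $L^m$ for some $m\geq1$.
Since $L$ is annihilated by a polynomial without multiple roots, the
bundle $\Lie(\Aa/S)$ is a direct sum of eigenbundles with constant
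eigenvalues. Trivialize these over $S'$. Then $L^m$ becomes a constant
diagonal matrix $\Lambda$, and the locally biholomorphic map
\[
e\colon S'\times\C^g\longrightarrow\Aa,\qquad
e(s,w)=\sigma(s)+\exp_s(w),
\]
satisfies $L^m(e(s,w))=e(s,\Lambda w)$.

Shrink $S'$ and choose $\epsilon$ so that $e$ embeds
$S'\times P_\epsilon$ into $U$. Since $U$ is invariant,
$e(S'\times\Lambda^kP_\epsilon)\subset U$ for all $k\in\Z$. By
Lemma~\ref{L_saddle}, the formula
\[
h(e(s,w),t)=e(s,e^{t\alpha}w),\qquad
s\in S',\quad w\in P_\delta,\quad t\in\C,
\]
defines a holomorphic map with values in $U$. It is a tube at $e(s,w)$
whenever $\alpha_jw_j\neq0$ for some $j$. Take for $w$ a small
eigenvector of $L$ in $\Lie(\Aa_{2,s_0})$ whose eigenvalue has modulus
different from $1$. Then $e(s_0,w)\in O\cap T$, which proves the claim.

The set $O\cap T$ is open, nonempty and invariant. By ergodicity it has
full measure in $T$. The cosets contained in $Z$ form a null set.
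Fubini's theorem for $\Aa\to\Aa/\Aa_2$ now shows that $O$ has full
measure.
\end{pf}

\section{Automorphisms of measure hyperbolic manifolds}\label{S_fin}

\begin{lemma}\label{L_lift}
Let $Q=A/G$ be a terminal quotient of a complex abelian variety by a
finite group acting freely in codimension one. Assume that $G$ contains
no nontrivial translations. Then each birational self-map of $Q$ lifts
to an automorphism of the variety $A$.
\end{lemma}

\begin{pf}
The variety $Q$ is terminal and $K_Q\equiv0$. Hence a birational
self-map $g$ of $Q$ is an isomorphism in codimension one
\cite[Theorem 3.52]{KM}. Let $Q^\circ$ be the quotient of the open
subset of $A$ on which $G$ acts freely. Then $g$ restricts to an
isomorphism $Q_1\to Q_2$ between Zariski open subsets of $Q^\circ$ whose
complements in $Q$ have codimension at least two.

Both fundamental groups $\pi_1(Q_i)$ are equal to the crystallographic
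group of all lifts of elements of $G$ to the universal cover of $A$. Its
subgroup of translations is $\pi_1(A)$, and this is its unique maximal
normal abelian subgroup by Bieberbach's theorem. So $g$ preserves
$\pi_1(A)$ and lifts to an isomorphism between the preimages of $Q_1$
and $Q_2$ in $A$. A birational self-map of an abelian variety is an
automorphism.
\end{pf}

\begin{proposition}\label{P_kummer}
If $M$ has Iitaka fibers of torus type, then every automorphism of $M$
is fiberwise Kummer. A projective manifold of maximal Albanese dimension
has Iitaka fibers of torus type.
\end{proposition}

\begin{pf}
Let $K\subset\C(M)$ be the function field of the base of the Iitaka
fibration. It is generated by ratios of sections of one pluricanonical
bundle. Given $f\in\Aut(M)$, Theorem~\ref{T_pluri} provides an iterate
$f^m$ which acts trivially on $K$. This iterate acts birationally on the
geometric generic fiber $F$, a variety over $\overline K$.

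By assumption $F$ is birational to a terminal quotient $A/G$. After
dividing $A$ by the translations in $G$, we may assume that there are
none. The field $\overline K$ is abstractly isomorphic to $\C$, so
Lemma~\ref{L_lift} applies and lifts $f^m$ to an automorphism $\phi$ of
$A$. The variety $A$, the map $\phi$ and the rational map
$A\dashrightarrow F$ are all defined over a finite extension $K'$ of
$K$. Spreading them out over a smooth variety $S$ with function field
$K'$, we get the required $\Aa\to S$ and $\pi$.

If $M$ has maximal Albanese dimension, then $\kappa(M)\geq0$. The fiber
$F$ has Kodaira dimension zero and a generically finite map to an
abelian variety. By Theorem~\ref{T_kaw} it is birational to an abelian
variety.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T_fin}]
We first check that an infinite $\Aut(M)$ has an element of infinite
order. This is clear if the identity component is nontrivial. Otherwise
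$\Aut(M)$ acts on $H^2(M,\Z)/\text{torsion}$ with finite kernel, by the
theorem of Fujiki and Lieberman \cite{Fu,Li}. An infinite subgroup of
$GL_r(\Z)$ has an element of infinite order, because $GL_r(\Z)$ is
virtually torsion-free. Now apply Proposition~\ref{P_kummer} and
Theorem~\ref{T_vol}.
\end{pf}

\begin{remark}
In Theorem~\ref{T_fin} one cannot replace $\Aut(M)$ by $\Bir(M)$. The
measure hyperbolic manifolds of \cite{WZ} are birational to abelian
varieties, so translations give infinitely many birational self-maps.
\end{remark}

\begin{remark}
The spreading-out argument of Proposition~\ref{P_kummer} shows more
generally that $f$ is fiberwise Kummer whenever an iterate preserves
each fiber of a rational fibration whose geometric generic fiber is
birational to an abelian variety. For instance, let $X$ be a projective
hyperk\"ahler manifold with a Lagrangian fibration, and let $g$ be a
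birational self-map of infinite order which preserves each fiber. Then
Theorem~\ref{T_vol} applies to every smooth projective model of $X$ on
which $g$ is an automorphism.
\end{remark}

\section{Dense orbits and the Oka property}\label{S_oka}

Theorem~\ref{T_lap} asks for tubes in all directions. We find them
inside real subtori.

\begin{lemma}\label{L_char}
Let $B$ be a complex torus of dimension at least two, and let
$\Sigma\subset B$ be a finite set of non-torsion points. Then $\Lie(B)$
is spanned by vectors $v$ such that $\exp(\C v)$ lies in a closed
subgroup of $B$ disjoint from $\Sigma$.
\end{lemma}

\begin{pf}
The characters $\chi\colon B\to\R/\Z$ form a lattice in
$\Hom_\R(\Lie(B),\R)$. For a non-torsion point $b$, the characters with
$\chi(b)=0$ form a subgroup of infinite index, which lies in a proper
real subspace. A lattice is not covered by finitely many proper
subspaces. So there is a character $\chi_1\neq0$ which vanishes at no
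point of $\Sigma$. There is also a second such character $\chi_2$
outside the real plane spanned by $\chi_1$ and $v\mapsto\chi_1(iv)$.
This plane is a proper subspace because $\dim B\geq2$.

The complex hyperplanes
$H_k=\{v\mid\chi_k(v)=\chi_k(iv)=0\}$, $k=1,2$, are distinct, so they
span $\Lie(B)$. Finally, $\exp(H_k)\subset\ker\chi_k$.
\end{pf}

\begin{proposition}\label{P_arr}
Let $A$ be a complex abelian variety, and let $Y=\bigcup_j(c_j+D_j)$ be
a finite union of cosets of abelian subvarieties of codimension at least
two. Then there is a countable union $E$ of proper subvarieties of $A$
such that, for each $x\notin E$, the directions of the tubes in
$A\setminus Y$ at $x$ span $T_xA$.
\end{proposition}

\begin{pf}
By Poincar\'e's reducibility theorem, $A$ is a sum of simple abelian
subvarieties $B_1,\dots,B_r$. Let $E$ be the union of all translates of
$Y$ by torsion points, and of those sets $c_j+D_j+B_i$ which are
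different from $A$.

Fix $x\notin E$ and an index $i$, and put
$\Sigma=\{b\in B_i\mid x+b\in Y\}$. A coset $c_j+D_j$ contributes to
$\Sigma$ only if $D_j+B_i=A$. In that case $B_i\not\subset D_j$, so
$B_i\cap D_j$ is finite and $\dim B_i=\operatorname{codim}D_j\geq2$.
Thus $\Sigma$ is finite, and it is empty if $\dim B_i=1$. It contains no
torsion points, by the choice of $E$.

It follows from Lemma~\ref{L_char} that $\Lie(B_i)$ is spanned by
vectors $v$ for which $\exp(\C v)$ lies in a closed subgroup
$T\subset B_i$ with $(x+T)\cap Y=\emptyset$. (If $\Sigma$ is empty, take
$T=B_i$.) Since $T$ is compact, $(y+T)\cap Y=\emptyset$ for all $y$ near
$x$. So $(y,t)\mapsto y+\exp(tv)$ is a tube in $A\setminus Y$ at $x$.
The spaces $\Lie(B_i)$ span $T_xA$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T_oka}]
Let $\Gamma$ be the given group, and let $\pi\colon A\dashrightarrow M$
be the corresponding map. Denote by $\widetilde\Gamma$ the group of all
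automorphisms of $A$ which lift elements of $\Gamma$. By
Lemma~\ref{L_etale}, it preserves the locus $U$ where $\pi$ is regular
and \'etale. Put $Z=A\setminus U$.

The Zariski open set $\pi(U)$ is $\Gamma$-invariant, so it contains the
dense orbit. Hence $\widetilde\Gamma$ has a Zariski dense orbit in $A$.
Since $A$ is irreducible, the same is true for each of its subgroups of
finite index. Consequently, no subgroup of finite index can act through
a finite group on a nonzero quotient $A/D$.

Apply Lemma~\ref{L_inv} to a component of $Z$ and its stabilizer in
$\widetilde\Gamma$. Case (i) has just been excluded. In case (ii), $D$
has codimension at least two, since a group of automorphisms of an
elliptic curve with a fixed point is finite. Thus $Z$ lies in a set $Y$
as in Proposition~\ref{P_arr}. Let $E$ be the exceptional set given by
that proposition.

By Lemma~\ref{L_tube}, the directions of tubes span the tangent space of
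$M$ at every point of $\pi(U\setminus E)$. The remaining points lie in
$(M\setminus\pi(U))\cup\pi(U\cap E)$. This set has zero
$(2n-1)$-dimensional Hausdorff measure, where $n=\dim M$. By
Theorem~\ref{T_lap}, $M$ is Oka.

For the last assertion, let $M$ have maximal Albanese dimension, and let
$\Aut(M)$ have a Zariski dense orbit. A subgroup of finite index
preserves each Iitaka fiber by Theorem~\ref{T_pluri}, so $\kappa(M)=0$.
By Theorem~\ref{T_kaw}, $M$ is birational to an abelian variety, and
therefore $\Aut(M)$ is a Kummer group.
\end{pf}

\begin{example}
Let $B$ be an abelian variety, possibly simple, with a group
automorphism $g$ which has no root of unity among its eigenvalues. The
diagonal action of $g$ on $B^m$ is ergodic, so it has dense orbits. By
Theorem~\ref{T_oka}, every projective manifold birational to $B^m$ or to
$\operatorname{Sym}^mB$ on which $g$ acts regularly is Oka. This
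includes the Fulton--MacPherson spaces $B[m]$ and all their smooth
$g$-equivariant blow-ups.
\end{example}

\end{document}
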